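\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{\bar\partial}
\newcommand{\lb}{\bar\lambda}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Rm}{\operatorname{Rm}}

\begin{document}

\title[Sharp lower bounds for the complex Laplacian]{Sharp lower bounds for the spectrum of the complex Laplacian on pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32W05, 35P15, 53C55}
\keywords{H\"ormander's estimate, $\db$-Neumann Laplacian, eigenvalue comparison, K\"ahler hyperbolic manifolds}

\begin{abstract}
We determine the best constant in H\"ormander's $L^2$ existence theorem for $\db$ on bounded pseudoconvex domains, in terms of the circumradius and the degree of the form. This is a special case of a sharp comparison theorem for the $\db$-Neumann Laplacian on K\"ahler manifolds, in which the model for $(n,q)$-forms is a ball of complex dimension $q$. We also obtain, in every degree, the best constant in Gromov's spectral gap theorem for K\"ahler hyperbolic manifolds.
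\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain, let $\varphi$ be a plurisubharmonic function on $\Omega$, and let $1\le q\le n$. For a form $f=\sum' f_{IK}\,dz^I\wedge d\bar z^K$ we write
\[
\|f\|^2=\int_\Omega{\sum}'|f_{IK}|^2e^{-\varphi}\,dV .
\]
Given a $\db$-closed $(p,q)$-form $f$ of finite norm, the $\db$-problem asks for a form $u$ with
\begin{equation}\label{eq dbar}
\db u=f,\qquad \|u\|^2\le C\|f\|^2 .
\end{equation}
When $\varphi$ is smooth, the associated spectral problem is to estimate
\begin{equation}\label{eq lambda}
\lambda_q=\inf\left\{\frac{\|\db\alpha\|^2+\|\db^*\alpha\|^2}{\|\alpha\|^2}:\ 0\neq\alpha\in\Dom\db\cap\Dom\db^*\right\},
\end{equation}
the bottom of the spectrum of the $\db$-Neumann Laplacian $\Box=\db\db^*+\db^*\db$ on $(p,q)$-forms. If $\lambda_q>0$, then \eqref{eq dbar} can be solved with $C=1/\lambda_q$, which is the norm of the $\db$-Neumann operator.

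The positivity of $\lambda_q$ is the starting point of the $L^2$ theory in several complex variables; see the books \cite{CS01}\cite{Str10} and the survey \cite{MV15}. It comes from the following theorem of H\"ormander \cite[Theorem 2.2.3]{Hor65}.

\begin{thm}\label{thm Hormander}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain of diameter $D$, and let $\varphi$ be plurisubharmonic on $\Omega$. Then \eqref{eq dbar} can be solved with $C=eD^2/q$.
\end{thm}

H\"ormander's proof uses only that $\Omega$ lies in a ball, and it gives $C=eR^2/q$ if the ball has radius $R$. The constant is independent of the dimension, the weight and the regularity of the boundary. In this respect Theorem \ref{thm Hormander} resembles the Poincar\'e inequality on convex domains, whose sharp form was found by Payne and Weinberger \cite{PW60}.

Several related $L^2$ estimates are now known in sharp form. B\l ocki \cite{Blo13} and Guan and Zhou \cite{GZ15} found the optimal constant in the Ohsawa--Takegoshi extension theorem. Optimal constants are also known in estimates, such as that of Donnelly and Fefferman \cite{DF83}, in which $f$ is measured by the complex Hessian of an auxiliary function; see \cite{Blo15}. Less is known about Theorem \ref{thm Hormander} itself, although one can lower its constant by changing the auxiliary weight in the proof. When $q=n$ and $\varphi=0$, the operator $4\Box$ is the Dirichlet Laplacian and the problem is classical. When $q<n$, the boundary condition is not elliptic and the spectrum need not be discrete. Deng, Jiang and Qin \cite[Corollary 1.9]{DJQ24} improved $eD^2$ to $eD^2/\sqrt{1+\delta}$ for $(0,1)$-forms on strictly pseudoconvex domains, with $\delta>0$ depending on $\Omega$ and $\varphi$, and they raised the question of optimal constants. To our knowledge, the best constant valid for all pseudoconvex domains in a given ball has not been determined for any $q<n$.

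Our first main theorem determines it for all $q$ and $n$. Throughout, $j_\nu$ denotes the first positive zero of the Bessel function $J_\nu$.

\begin{thm}\label{thm A}
Let $\Omega\subset\C^n$ be a pseudoconvex domain contained in a ball of radius $R$, let $\varphi$ be plurisubharmonic on $\Omega$, and let $1\le q\le n$. For every $\db$-closed $(p,q)$-form $f$ of finite norm, there is a solution of $\db u=f$ with
\begin{equation}\label{eq A}
\int_\Omega|u|^2e^{-\varphi}\,dV\le\frac{4R^2}{j_{q-1}^2}\int_\Omega|f|^2e^{-\varphi}\,dV .
\end{equation}
For each $n$, $p$ and $q$ the constant is the best possible, even among convex domains with $\varphi=0$.
\end{thm}

For $q=1$, the factor $e$ is thus replaced by $4/j_0^2=0.691\ldots$. Since $j_{q-1}^2>q(q+4)$ (see \cite{Lor93}) and $j_{q-1}/q\to1$, the true order of the constant in $q$ is $q^{-2}$. By Jung's theorem, a domain of diameter $D$ in $\C^n$ lies in a ball of radius $D\sqrt{n/(2n+1)}$. Hence Theorem \ref{thm Hormander} holds with
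\[
C=\frac{2D^2}{j_{q-1}^2},
\]
and this is within a factor of two of the best constant in terms of $D$, for all $q$ and $n$. We do not determine the latter exactly. Remark \ref{rmk diameter} shows that $R$ cannot in general be replaced by $D/2$ in \eqref{eq A}.

Theorem \ref{thm A} is the flat case of a comparison theorem in which the manifold is curved and the weight has curvature of either sign. Let $(M^n,g,J)$ be a K\"ahler manifold of complex dimension $n$. We call a domain $\Omega\subset M$ pseudoconvex if it has a smooth plurisubharmonic exhaustion function. If $L\to\Omega$ is a holomorphic line bundle with a smooth Hermitian metric, $\lambda_q(\Omega,L)$ denotes the infimum \eqref{eq lambda} over $L$-valued $(n,q)$-forms (see Section 2 for the normalizations). Our curvature assumption is that
\begin{equation}\label{eq curv}
\Rm(X,Y,X,Y)\le c\left(1+3g(JX,Y)^2\right)
\end{equation}
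for all orthonormal pairs $X,Y$. Equality holds in the complex space form of holomorphic sectional curvature $4c$, and for $c=0$ the condition says that the sectional curvature is nonpositive. We put
\[
\tau_c(r)=\begin{cases}
\tan(\sqrt c\,r)/\sqrt c, & c>0,\\
r, & c=0,\\
\tanh(\sqrt{-c}\,r)/\sqrt{-c}, & c<0.
\end{cases}
\]

\begin{thm}\label{thm B}
Let $(M^n,g,J)$ be a K\"ahler manifold, and let $B(o,R)$ be a geodesic ball whose radius $R<\infty$ is at most the injectivity radius at $o$. Assume that \eqref{eq curv} holds on $B(o,R)$ for some $c\in\R$, with $R<\pi/(2\sqrt c)$ if $c>0$. Let $\Omega\subset B(o,R)$ be a pseudoconvex domain, and let $L\to\Omega$ be a Hermitian holomorphic line bundle with curvature $\Theta\ge\kappa g$ for some $\kappa\in\R$. Then for $1\le q\le n$,
\[
\lambda_q(\Omega,L)\ge\lb(q,c,\kappa,R),
\]
where $\lb(q,c,\kappa,R)$ is the first eigenvalue $\lambda$ of the one-dimensional problem
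\begin{equation}\label{eq 1D}
\begin{cases}
\psi''+\left(\dfrac{2q-1}{\tau_c}+(2\kappa-c)\tau_c\right)\psi'=-4\lambda\psi,\\[1mm]
\psi'(0)=0,\quad \psi(R)=0 .
\end{cases}
\end{equation}
The bound is sharp for all admissible values of $n,q,c,\kappa$ and $R$.
\end{thm}

On a complex space form, the choice $L=K_M^{-1}$ has $\kappa=(n+1)c$. It gives the sharp bound for ordinary $(0,q)$-forms on pseudoconvex domains in a ball of $\mathbb{CP}^n$ or $\mathbb{CH}^n$. The next proposition records some explicit information about the model eigenvalue.

\begin{prop}\label{prop explicit}
We have $\lb(q,0,0,R)=j_{q-1}^2/(4R^2)$, and $\lb(q,c,0,R)\ge q^2|c|/4$ if $c<0$. For all $c$ and $\kappa$,
\[
\lb(q,c,\kappa,R)>\max\{0,q\kappa\}\quad\text{and}\quad
\lb(q,c,\kappa,R)\ge\lb(q,c,0,R)+\frac{q\kappa}{2}.
\]
\end{prop}

In particular, Theorem \ref{thm B} also improves the Bochner--Kodaira bound $\lambda_q\ge q\kappa$ for every finite $R$.

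The proof of Theorem \ref{thm B} combines a comparison theorem for the distance function with the device of Berndtsson and Charpentier \cite{BC00}, which turns the minimal solution for one weight into the minimal solution for another. Choosing the weights through an ordinary differential equation is an idea from \cite{Blo13} and \cite{GZ15}, and related changes of weight appear in the study of Poincar\'e inequalities \cite{KM16}\cite{ABJ18}. The point here is a particular pair of weights, built from the eigenfunction of \eqref{eq 1D}, for which no step loses anything on the $q$-dimensional model. The extremal domains collapse to this model.

We now turn to complete manifolds, where the role of the radius is played by the size of a primitive of the K\"ahler form $\omega=g(J\cdot,\cdot)$. Let $\Delta=dd^*+d^*d$ be the Hodge Laplacian. Gromov \cite{Gro91} proved the following.

\begin{thm}\label{thm Gromov}
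Let $(M^n,g,J)$ be a complete K\"ahler manifold with $\omega=d\eta$, where $\eta$ is a smooth real $1$-form of Riemannian length at most $b$. Then $\Delta\ge c_{n,k}/b^2$ on $k$-forms for $k\ne n$, where $c_{n,k}>0$ depends only on $n$ and $k$.
\end{thm}

Cho, Choi and Lee \cite{CCL26} recently obtained the sharp value $c_{n,0}=n^2/4$, together with explicit constants $c_{n,k}\le 1/4$ for $0<k<2n$. The survey \cite[Section 3]{CC26} notes that these do not appear to be sharp. Our last theorem gives the optimal constants.

\begin{thm}\label{thm C}
Under the assumptions of Theorem \ref{thm Gromov}, the spectrum of $\Delta$ on $k$-forms is contained in
\[
\Big[\frac{(n-k)^2}{4b^2},\infty\Big)\ \text{ if }k\neq n,\qquad
\{0\}\cup\Big[\frac1{4b^2},\infty\Big)\ \text{ if }k=n .
\]
Complex hyperbolic space attains these bounds in every degree.
\end{thm}

This improves the bounds of \cite{CCL26} whenever $2\le|n-k|\le n-1$.

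Section 2 fixes the conventions and recalls the basic estimate. In Section 3 we prove the comparison theorem for the distance function, and in Section 4 a twisted $L^2$ estimate. The inequalities in Theorems \ref{thm A} and \ref{thm B} are derived in Section 5. Section 6 contains the proof of Proposition \ref{prop explicit}, and Section 7 the examples that show sharpness. Theorem \ref{thm C} is proved in Section 8.

\section{The Basic Estimate on K\"ahler Manifolds}

In holomorphic coordinates we write $\omega=\frac i2\sum g_{j\bar l}\,dz^j\wedge d\bar z^l$, so that $g_{j\bar l}=\delta_{jl}$ on $\C^n$. At a point where $g_{j\bar l}=\delta_{jl}$, the forms $dz^I\wedge d\bar z^K$ are declared orthonormal, as in the introduction. With this normalization $|\db h|^2=\frac14|\nabla h|^2$ for a real function $h$, and $\Delta=4\Box$ on scalar forms. The complex Hessian $\cH h=(h_{j\bar l})$ is given as a quadratic form by
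\begin{equation}\label{eq hess}
\cH h(X)=\tfrac14\left(\nabla^2h(X,X)+\nabla^2h(JX,JX)\right).
\end{equation}
If the metric of $L$ is locally $e^{-\varphi}$, its curvature is $\Theta=\cH\varphi$. Pointwise norms of $L$-valued forms include the metric of $L$, and integrals are taken with respect to the Riemannian volume.

A Hermitian form $\Theta$ defines an operator $A_\Theta$ on $(n,k)$-forms. In a unitary frame in which $\Theta$ is diagonal with eigenvalues $\gamma_j$, it is given by
\[
\langle A_\Theta\alpha,\alpha\rangle={\sum_{|K|=k}}'\Big(\sum_{j\in K}\gamma_j\Big)|\alpha_K|^2 .
\]
The map $\Theta\mapsto A_\Theta$ is linear and order preserving. If $\iota_h$ denotes the pointwise adjoint of $\db h\wedge\cdot$, then
\begin{equation}\label{eq algebra}
A_g=k\,\mathrm{Id},\qquad
\langle A_{(h_jh_{\bar l})}\alpha,\alpha\rangle=|\iota_h\alpha|^2\le|\db h|^2|\alpha|^2 .
\end{equation}

Let $U\Subset M$ be an open set with smooth pseudoconvex boundary, and let $L$ be defined near $\overline U$. The Morrey--Kohn--H\"ormander inequality (see \cite{Hor65}, and \cite{MV15} for K\"ahler manifolds) states that
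\begin{equation}\label{eq MKH}
\|\db\alpha\|^2+\|\db^*\alpha\|^2\ge\int_U\langle A_\Theta\alpha,\alpha\rangle
\end{equation}
for all $L$-valued $(n,k)$-forms $\alpha\in\Dom\db\cap\Dom\db^*$, $k\ge1$. No sign condition on $\Theta$ is needed. The next two lemmas are standard.

\begin{lemma}\label{lm basic}
Suppose that $A_\Theta$ is positive definite on $(n,k)$-forms over $\overline U$. Then every $\db$-closed $F\in L^2_{n,k}(U,L)$ lies in the range of $\db$, and the solution of $\db w=F$ orthogonal to $\ker\db$ satisfies
\[
\|w\|^2\le\int_U\langle A_\Theta^{-1}F,F\rangle .
\]
\end{lemma}

\begin{proof}
Let $\alpha\in\Dom\db^*$ and let $\alpha_1$ be its projection to $\ker\db$. Since $(\ker\db)^\perp\subset\ker\db^*$, we have $\db^*\alpha_1=\db^*\alpha$. By \eqref{eq MKH},
\[
|(F,\alpha)|^2=|(F,\alpha_1)|^2\le\|\db^*\alpha\|^2\int_U\langle A_\Theta^{-1}F,F\rangle .
\]
The Riesz representation theorem gives a solution with the stated bound, and the solution orthogonal to $\ker\db$ has the least norm.
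\end{proof}

For $\lambda>0$, we say that $S_k(\lambda)$ holds on $\Omega$ if every $\db$-closed $f\in L^2_{n,k}(\Omega,L)$ equals $\db u$ for some $u$ with $\lambda\|u\|^2\le\|f\|^2$. The condition is empty for $k=n+1$.

\begin{lemma}\label{lm duality}
If $S_q(\lambda)$ and $S_{q+1}(\lambda)$ hold on $\Omega$, then $\lambda_q(\Omega,L)\ge\lambda$. Conversely, $\lambda_q(\Omega,L)\ge\lambda$ implies $S_q(\lambda)$.
\end{lemma}

\begin{proof}
Split $\alpha\in\Dom\db\cap\Dom\db^*$ as $\alpha_1+\alpha_2$ with $\alpha_1\in\ker\db$ and $\alpha_2\perp\ker\db$. Writing $\alpha_1=\db u$ as in $S_q(\lambda)$, we get $\|\alpha_1\|^2=(\db^*\alpha,u)$, so $\lambda\|\alpha_1\|^2\le\|\db^*\alpha\|^2$. Since $\alpha_2$ is the minimal solution of $\db w=\db\alpha$, condition $S_{q+1}(\lambda)$ gives $\lambda\|\alpha_2\|^2\le\|\db\alpha\|^2$. The converse is proved as in Lemma \ref{lm basic}, with $\lambda\,\mathrm{Id}$ in place of $A_\Theta$.
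\end{proof}

\section{A Comparison Theorem for $d(x,o)$}

Note that $\tau_c'=1+c\tau_c^2$. We set
\[
\rho_c(r)=2\int_0^r\tau_c,\qquad T=\rho_c(R),\qquad a(t)=\frac{e^{ct}-1}{c},
\]
with $a(t)=t$ if $c=0$. Then $a(\rho_c(r))=\tau_c(r)^2$, $a(0)=0$ and $a'(0)=1$.

\begin{thm}\label{thm comparison}
Let $B(o,R)$ be as in Theorem \ref{thm B}. Then $\rho(x)=\rho_c(d(x,o))$ is a smooth function from $B(o,R)$ to $[0,T)$, and
\[
\cH\rho\ge g,\qquad|\db\rho|^2=a(\rho).
\]
\end{thm}

\begin{proof}
Write $r=d(\cdot,o)$. The function $\rho$ is smooth because $\rho_c$ is even, and $|\db\rho|^2=\frac14\rho_c'(r)^2=a(\rho)$. It suffices to prove the Hessian bound at a point $x\ne o$. We treat the direction $J\nabla r$ separately in the second variation, as is done under lower curvature bounds in \cite{NZ18} and \cite{LW21}.

Let $\gamma:[0,r]\to M$ be the unit speed minimizing geodesic from $o$ to $x$. Since $J$ is parallel, there is a parallel orthonormal frame $e_1,\dots,e_{2n}$ along $\gamma$ with $e_1=\gamma'$ and $e_2=J\gamma'$. Given $X=\sum X_ie_i(r)$, let $Y=\sum_{i\ge2}Y_ie_i$ be the Jacobi field with $Y(0)=0$ and $Y(r)=X-X_1e_1$. By \eqref{eq curv},
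\begin{align*}
\nabla^2r(X,X)&=\int_0^r\left(|Y'|^2-\Rm(\gamma',Y,\gamma',Y)\right)\\
&\ge\int_0^r\left((Y_2')^2-4cY_2^2\right)+\sum_{i\ge3}\int_0^r\left((Y_i')^2-cY_i^2\right).
\end{align*}
If $\beta'+\beta^2+K=0$ on $(0,r]$ and $\beta$ has a simple pole at $0$, then
\[
\int_0^r\left((Y_i')^2-KY_i^2\right)=\beta(r)X_i^2+\int_0^r(Y_i'-\beta Y_i)^2\ge\beta(r)X_i^2 .
\]
We use this with $\beta=1/\tau_c-c\tau_c$ for $K=4c$, and with $\beta=1/\tau_c$ for $K=c$. Since $\rho_c'=2\tau_c$ and $\rho_c''=2(1+c\tau_c^2)$, we obtain
\[
\nabla^2\rho(X,X)=\rho_c''X_1^2+\rho_c'\nabla^2r(X,X)\ge2|X|^2+2c\tau_c^2\,(X_1^2-X_2^2).
\]
Replacing $X$ by $JX$ interchanges $X_1^2$ and $X_2^2$. Adding the two inequalities and using \eqref{eq hess} gives $\cH\rho\ge g$.
\end{proof}

\section{A Twisted $L^2$ Estimate}

The following proposition uses the change of weight from \cite{BC00}. The two auxiliary functions are coupled so that both disappear from the conclusion.

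\begin{prop}\label{prop twist}
Let $U\Subset M$ have smooth pseudoconvex boundary, let $L$ be defined near $\overline U$, and let $\lambda>0$. Let $\chi$ and $\sigma$ be smooth real functions near $\overline U$ such that $s:=e^{\chi-2\sigma}<1$. Assume that
\begin{equation}\label{eq condition}
\langle A_{\Theta+\cH\chi}\,\alpha,\alpha\rangle\ge\frac\lambda s|\alpha|^2+\frac{|\iota_\sigma\alpha|^2}{1-s}
\end{equation}
for all $(n,k)$-forms $\alpha$ at every point of $\overline U$. Then $S_k(\lambda)$ holds on $U$.
\end{prop}

\begin{proof}
Multiplying the metric of $L$ by $e^{-\chi}$ changes its curvature to $\Theta+\cH\chi$, and $A=A_{\Theta+\cH\chi}$ is positive definite by \eqref{eq condition}. All the weights below are smooth on $\overline U$, so they give the same $L^2$ spaces and the same $\ker\db$.

Let $f\in L^2_{n,k}(U,L)$ be $\db$-closed. By Lemma \ref{lm basic} the equation $\db u=f$ is solvable. We take the solution that is orthogonal to $\ker\db$ for the weight $e^{\sigma-\chi}$. Then $w=e^\sigma u$ is orthogonal to $\ker\db$ for the weight $e^{-\chi}$, and
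\[
\db w=e^\sigma F,\qquad F=f+\db\sigma\wedge u .
\]
Since $e^{2\sigma-\chi}=1/s$, Lemma \ref{lm basic} applied to $w$ gives
\begin{equation}\label{eq twist1}
\int_U\frac{|u|^2}s\le\int_U\frac{\langle A^{-1}F,F\rangle}s .
\end{equation}
At each point, the Cauchy--Schwarz inequality and \eqref{eq condition} yield
\[
|\langle F,\alpha\rangle|^2\le\big(|f||\alpha|+|u||\iota_\sigma\alpha|\big)^2
\le\Big(\frac s\lambda|f|^2+(1-s)|u|^2\Big)\langle A\alpha,\alpha\rangle .
\]
Taking $\alpha=A^{-1}F$, we find $\langle A^{-1}F,F\rangle\le\frac s\lambda|f|^2+(1-s)|u|^2$. Thus \eqref{eq twist1} implies
\[
\int_U\frac{|u|^2}s\le\frac1\lambda\int_U|f|^2+\int_U\frac{1-s}s|u|^2,
\]
which is $\lambda\|u\|^2\le\|f\|^2$.
\end{proof}

\section{Lower Bounds for the $\db$-Neumann Laplacian}

We first study the one-dimensional problem. Write $\lb=\lb(q,c,\kappa,R)$. Let $V_R$ be the geodesic ball of radius $R$ in the simply connected complex space form of complex dimension $q$ and holomorphic sectional curvature $4c$. Its distance spheres have mean curvature $(2q-1)/\tau_c-c\tau_c$. Hence \eqref{eq 1D} is the radial Euler--Lagrange equation of
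\begin{equation}\label{eq Rayleigh}
4\lb=\inf\left\{\frac{\int_{V_R}|\nabla h|^2e^{\kappa\rho}}{\int_{V_R}h^2e^{\kappa\rho}}:\ 0\ne h\in H^1_0(V_R)\right\}.
\end{equation}
In particular $\lb>0$. The first eigenfunction is radial, smooth up to the boundary, and may be taken positive in $V_R$. Being a smooth even function of $r$, it is a smooth function $v$ of $t=\rho_c(r)\in[0,T]$. In this variable \eqref{eq 1D} becomes
\begin{equation}\label{eq v}
av''+(q+\kappa a)v'=-\lb v,\qquad v>0\text{ on }[0,T),\qquad v(T)=0 .
\end{equation}

\begin{lemma}\label{lm symmetry}
We have $\lb(q,c,\kappa,R)=q\kappa+\lb(q,c,-\kappa,R)$. In particular, $\lb>\max\{0,q\kappa\}$.
\end{lemma}

\begin{proof}
By \eqref{eq v}, the function $h=e^{\kappa t}v$ solves $ah''+(q-\kappa a)h'=-(\lb-q\kappa)h$. It is positive on $[0,T)$ and vanishes at $T$, so it is the first eigenfunction for the parameter $-\kappa$.
\end{proof}

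\begin{lemma}\label{lm Riccati}
Let $y=-v'/v$ and $P=y(y-\kappa)-y'$. On $[0,T)$ we have
\begin{equation}\label{eq Riccati}
aP=qy-\lb,\qquad y>\max\{0,\kappa\},\qquad P\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The identity is \eqref{eq v} divided by $v$. At $t=0$ it gives $y(0)=y_0:=\lb/q$, and $y_0>\max\{0,\kappa\}$ by Lemma \ref{lm symmetry}. Differentiating the identity at $t=0$ gives
\[
(q+1)y'(0)=y_0(y_0-\kappa)>0 .
\]
Suppose that $t_1\in(0,T)$ is the first point at which $y$ returns to $y_0$. Then $y'(t_1)\le0$. But the identity gives $P(t_1)=0$, that is, $y'(t_1)=y_0(y_0-\kappa)>0$, a contradiction. Hence $y>y_0$ on $(0,T)$. It follows that $P>0$ there, and $P(0)\ge0$ by continuity.
\end{proof}

We now construct the weights. On $[0,T)$ let
\[
G=v^2e^{\kappa t},\qquad E(t)=\int_t^TyG .
\]
The integral is finite because $yG=-vv'e^{\kappa t}$, and it is positive by Lemma \ref{lm Riccati}. Define
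\begin{equation}\label{eq weights}
\chi=-\log E-\kappa t,\qquad\sigma=\log v-\log E,\qquad s=e^{\chi-2\sigma}=\frac EG .
\end{equation}
When $\kappa=0$, we simply have $E=v^2/2$ and $s=1/2$.

\begin{lemma}\label{lm weights}
On $[0,T)$ we have $0<s<1$ and
\[
\chi'=\frac ys-\kappa>0,\qquad\chi''-\frac{(\sigma')^2}{1-s}=-\frac Ps .
\]
\end{lemma}

\begin{proof}
Since $G'=-(2y-\kappa)G$ and $G(T)=0$, we have $G-E=\int_t^T(y-\kappa)G>0$. Thus $0<s<1$. From $E'/E=-y/s$ we compute
\[
\chi'=\frac ys-\kappa>y-\kappa>0,\qquad\sigma'=\frac{(1-s)y}s,\qquad s'=-y+(2y-\kappa)s .
\]
Consequently,
\[
\chi''=\frac{y'}s+\frac{y^2}{s^2}-\frac{y(2y-\kappa)}s,\qquad
\frac{(\sigma')^2}{1-s}=\frac{y^2}{s^2}-\frac{y^2}s,
\]
and the difference equals $\big(y'-y(y-\kappa)\big)/s=-P/s$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm B}]
Let $q\le k\le n$, and let $U\Subset\Omega$ have smooth pseudoconvex boundary. We compose the functions \eqref{eq weights} with the function $\rho$ of Theorem \ref{thm comparison}, keeping the same letters. Primes still denote derivatives in $t$. Since $\Theta\ge\kappa g$, $\cH\rho\ge g$ and $\chi'>0$, we have
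\[
\Theta+\cH\chi=\Theta+\chi'\,\cH\rho+\chi''\,(\rho_j\rho_{\bar l})\ge\frac ys\,g+\chi''\,(\rho_j\rho_{\bar l}).
\]
Also $\iota_\sigma=\sigma'\iota_\rho$ and $|\iota_\rho\alpha|^2\le a|\alpha|^2$. Using \eqref{eq algebra}, Lemma \ref{lm weights} and then \eqref{eq Riccati}, we obtain for every $(n,k)$-form $\alpha$ that
\begin{align*}
\langle A_{\Theta+\cH\chi}\,\alpha,\alpha\rangle-\frac{|\iota_\sigma\alpha|^2}{1-s}
&\ge\frac{ky}s|\alpha|^2-\frac Ps|\iota_\rho\alpha|^2\\
&\ge\frac{qy-aP}s|\alpha|^2=\frac{\lb}s|\alpha|^2 .
\end{align*}
By Proposition \ref{prop twist}, $S_k(\lb)$ holds on $U$.

By Sard's theorem, $\Omega$ is an increasing union of such sets $U_\nu$, namely regular sublevel sets of a plurisubharmonic exhaustion function. Given a $\db$-closed $f\in L^2_{n,k}(\Omega,L)$, solve $\db u_\nu=f$ on $U_\nu$ with $\lb\|u_\nu\|^2\le\|f\|^2$, and extend $u_\nu$ by zero. A weak limit $u$ of a subsequence satisfies $\db u=f$ on $\Omega$ and the same estimate. Thus $S_k(\lb)$ holds on $\Omega$ for all $k\ge q$, and Lemma \ref{lm duality} gives $\lambda_q(\Omega,L)\ge\lb$.
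\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm A}]
For $c=\kappa=0$, the positive eigenfunction of \eqref{eq 1D} is $r^{1-q}J_{q-1}(j_{q-1}r/R)$, so
\begin{equation}\label{eq Bessel}
\lb=\lb(q,0,0,R)=\frac{j_{q-1}^2}{4R^2}.
\end{equation}
In $\C^n$ the equation $\db u=f$ splits according to the factors $dz^I$, so we may assume that $p=n$. For smooth $\varphi$, the assertion is $S_q(\lb)$ for the trivial bundle with metric $e^{-\varphi}$, which was just proved.

In general, take $U_\nu$ as above. Mollification gives smooth plurisubharmonic functions $\varphi_\nu$ near $\overline U_\nu$ that decrease to $\varphi$. There are solutions of $\db u_\nu=f$ on $U_\nu$ such that, for $\mu\le\nu$,
\[
\lb\int_{U_\mu}|u_\nu|^2e^{-\varphi_\mu}\le\lb\int_{U_\nu}|u_\nu|^2e^{-\varphi_\nu}\le\int_\Omega|f|^2e^{-\varphi}.
\]
A diagonal subsequence converges weakly in every $L^2(U_\mu)$ to a solution $u$ on $\Omega$, and $\lb\int_{U_\mu}|u|^2e^{-\varphi_\mu}\le\|f\|^2$. Letting $\mu\to\infty$, we obtain \eqref{eq A} by monotone convergence.
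\end{proof}

\section{Explicit Bounds for the Model Eigenvalue}

\begin{proof}[Proof of Proposition \ref{prop explicit}]
The value for $c=\kappa=0$ is \eqref{eq Bessel}, and the strict inequality is part of Lemma \ref{lm symmetry}. For the remaining assertions, note that $ah''+qh'=-\frac14\Delta h$ for a radial function $h=h(t)$ on $V_R$.

If $c<0$, then $a<1/|c|$, and $h=e^{-q|c|t/2}$ satisfies
\[
ah''+qh'=\Big(\frac{aq^2c^2}4-\frac{q^2|c|}2\Big)h\le-\frac{q^2|c|}4h .
\]
Barta's inequality states that the first Dirichlet eigenvalue is at least $\inf(\Delta h/h)$ for any smooth positive $h$. It gives $\lb(q,c,0,R)\ge q^2|c|/4$.

Finally, if $v$ solves \eqref{eq v}, then $h=e^{\kappa t/2}v$ vanishes on $\partial V_R$ and satisfies
\[
\frac14\Delta h+\Big(\frac{\kappa^2a}4+\frac{q\kappa}2\Big)h=\lb(q,c,\kappa,R)\,h .
\]
We multiply by $h$, integrate over $V_R$, and apply \eqref{eq Rayleigh} with $\kappa=0$. Since $a\ge0$, this proves the last inequality.
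\end{proof}

\section{Sharpness of the Lower Bounds}

In this section we finish the proofs of Theorems \ref{thm A} and \ref{thm B}. In the standard coordinates on the $n$-dimensional complex space form of holomorphic sectional curvature $4c$, we have
\[
\rho=\frac1c\log(1+c|z|^2),\qquad g_{j\bar l}=\rho_{j\bar l},\qquad B(o,R)=\{|z|<\tau_c(R)\},
\]
with $\rho=|z|^2$ if $c=0$. Let $L$ be the trivial bundle with metric $e^{-\kappa\rho}$, so that $\Theta=\kappa g$. Write $z=(z',z'')\in\C^q\times\C^{n-q}$, fix $R_0<R$, and put
\[
V=\{|z'|<\tau_c(R_0)\},\qquad\Omega_\epsilon=V\times\{|z''|<\epsilon\}.
\]
If $q=n$, the second factor is absent. For small $\epsilon$, the domain $\Omega_\epsilon$ lies in $B(o,R)$. It is convex in these coordinates, hence pseudoconvex. The slice $V\times\{0\}$ is the model ball $V_{R_0}$.

\begin{prop}\label{prop sharp}
Let $\lambda=\lb(q,c,\kappa,R_0)$. There is a nonzero $\db$-closed form $f\in L^2_{n,q}(\Omega_\epsilon,L)$ such that every solution of $\db u=f$ satisfies
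\[
\|f\|^2\le(\lambda+o(1))\|u\|^2\quad\text{as }\epsilon\to0,
\]
where $o(1)$ does not depend on $u$.
\end{prop}

\begin{proof}
We first work on $V$. Let $v$ be the positive minimizer in \eqref{eq Rayleigh} for the radius $R_0$. Let $\Xi$ be the volume form of $V$, multiplied by a constant so that it is a $(q,q)$-form of length one, and put $f_0=ve^{\kappa\rho}\,\Xi$. Then
\[
\|f_0\|_V^2=\int_Vv^2e^{\kappa\rho},\qquad\int_V|\db v|^2e^{\kappa\rho}=\lambda\|f_0\|_V^2 .
\]
Suppose that $u_0\in L^2_{q,q-1}(V,L)$ and $\db u_0=f_0$. Since $v\in H^1_0(V)$, we have $\int_Vvf_0=-\int_V\db v\wedge u_0$. The Cauchy--Schwarz inequality gives $\|f_0\|_V^2\le\sqrt\lambda\,\|f_0\|_V\|u_0\|_V$, that is,
\begin{equation}\label{eq slice}
\|f_0\|_V^2\le\lambda\|u_0\|_V^2 .
\end{equation}

Now let $dz''=dz^{q+1}\wedge\dots\wedge dz^n$ and $f=f_0\wedge dz''$, which is $\db$-closed on $\Omega_\epsilon$. Given an $L^2$ solution of $\db u=f$, let $u_0\wedge dz''$ be the sum of the terms of $u$ that contain no $d\bar z^j$ with $j>q$. Then $\db_{z'}u_0=f_0$, so \eqref{eq slice} holds for almost every $z''$.

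Let $\|\cdot\|_0$ be the norm on $\Omega_\epsilon$ defined by the Hermitian metric $g_{j\bar l}(z',0)$ and the weight $e^{-\kappa\rho(z',0)}$. This metric is block diagonal with respect to $\C^q\times\C^{n-q}$, so $u_0\wedge dz''$ is orthogonal to the other terms of $u$. Moreover, the determinant of the second block cancels between $|dz''|^2$ and the volume element. Writing $dm$ for Lebesgue measure in $z''$, we get
\[
\|f\|_0^2=\int_{|z''|<\epsilon}\|f_0\|_V^2\,dm\le\lambda\int_{|z''|<\epsilon}\|u_0(\cdot,z'')\|_V^2\,dm\le\lambda\|u\|_0^2 .
\]
The true metric and weight differ from these by factors $1+O(\epsilon)$, uniformly on $\Omega_\epsilon$. The proposition follows.
\end{proof}

By Proposition \ref{prop sharp} and Lemma \ref{lm duality},
\[
\limsup_{\epsilon\to0}\lambda_q(\Omega_\epsilon,L)\le\lb(q,c,\kappa,R_0).
\]
The right side tends to $\lb(q,c,\kappa,R)$ as $R_0\uparrow R$, by \eqref{eq Rayleigh}. Hence Theorem \ref{thm B} is sharp. For $c=\kappa=0$, the same examples show that the constant in \eqref{eq A} cannot be lowered when $p=n$. Replacing the factor $dz^1\wedge\dots\wedge dz^n$ by $dz^1\wedge\dots\wedge dz^p$ gives the same conclusion for every $p$.

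\begin{remark}\label{rmk diameter}
The radius $R$ cannot be replaced by $D/2$ in \eqref{eq A}, already for $n=2$ and $q=1$. Put $\zeta=z_1$ and $w=z_2-z_1^2/2$, and consider the pseudoconvex domains $\{|\zeta|<1,\ |w|<\epsilon\}$. Their diameters tend to $2$, since for $|\zeta_1|,|\zeta_2|\le1$ and $x=|\zeta_1-\zeta_2|^2$ we have
\[
|\zeta_1-\zeta_2|^2+\tfrac14|\zeta_1^2-\zeta_2^2|^2\le x\big(1+\tfrac14(4-x)\big)\le4 .
\]
Let $v(\zeta)>0$ solve $\Delta v=\mu(1+|\zeta|^2)v$ in the unit disc with zero boundary values. The Rayleigh quotient shows that $\mu<j_0^2$. Put $N=\int(1+|\zeta|^2)v^2$, and consider the $\db$-closed form
\[
f=(1+|\zeta|^2)v\,d\bar\zeta+\db(\zeta v\bar w)=v\,(d\bar z_1+z_1\,d\bar z_2)+O(\epsilon).
\]
On each disc $\{w=\mathrm{const}\}$, with Lebesgue measure in $\zeta$, we have $\int|f|^2=N+O(\epsilon)$. On almost every such disc, a solution of $\db u=f$ satisfies $u_{\bar\zeta}=(1+|\zeta|^2)v+O(\epsilon)$, and integrating against $v$ gives $\int|u|^2\ge4N/\mu-O(\epsilon)$. The coordinates $(\zeta,w)$ preserve volume. Hence $\|u\|^2\ge(4/\mu-O(\epsilon))\|f\|^2$, whereas $D^2/j_0^2\to4/j_0^2<4/\mu$.
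\end{remark}

\section{Lower Bounds on K\"ahler Hyperbolic Manifolds}

Here the K\"ahler form need not have a global potential, so we change the connection instead of the weight. The connections below are those that Gromov \cite{Gro91} used to produce harmonic forms in the middle degree. We need the Akizuki--Nakano inequality (see \cite[Chapter VII]{Dem}): if a Hermitian holomorphic line bundle $L$ has curvature $\Theta=\kappa g$ with $\kappa\in\R$, then
\begin{equation}\label{eq Nakano}
\|\db_L\alpha\|^2+\|\db_L^*\alpha\|^2\ge\kappa(p+q-n)\|\alpha\|^2
\end{equation}
for all smooth, compactly supported $L$-valued $(p,q)$-forms $\alpha$.

\begin{proof}[Proof of Theorem \ref{thm C}]
Let $k=p+q\ne n$ and $\kappa=(k-n)/(4b^2)$. The unitary connection $d-2i\kappa\eta$ on the trivial line bundle $L$ has curvature form
\[
-2i\kappa\,\omega=\kappa\sum g_{j\bar l}\,dz^j\wedge d\bar z^l,
\]
which is of type $(1,1)$. It is therefore the Chern connection of a holomorphic structure with $\Theta=\kappa g$, and
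\[
\db_L=\db+\theta\wedge\cdot,\qquad\theta=-2i\kappa\,\eta^{0,1}.
\]
In the normalization of Section 2 we have $|\eta^{0,1}|\le b/2$, so $|\theta|\le|\kappa|b$. If $\theta^*$ is the pointwise adjoint of $\theta\wedge\cdot$, then
\[
\db_L^*=\db^*+\theta^*,\qquad|\theta\wedge\alpha|^2+|\theta^*\alpha|^2=|\theta|^2|\alpha|^2 .
\]
For a smooth compactly supported $(p,q)$-form $\alpha$, inequality \eqref{eq Nakano} and the triangle inequality in $L^2_{p,q+1}\oplus L^2_{p,q-1}$ give
\[
\big(\|\db\alpha\|^2+\|\db^*\alpha\|^2\big)^{1/2}\ge\Big(\sqrt{\kappa(k-n)}-|\kappa|b\Big)\|\alpha\|=\frac{|n-k|}{4b}\|\alpha\| .
\]
The operator $\Delta=4\Box$ preserves bidegrees, and it is essentially self-adjoint on compactly supported forms because $M$ is complete. Hence $\Delta\ge(n-k)^2/(4b^2)$ on $k$-forms.

In degree $n$, the orthogonal complement of the harmonic forms is $\overline{\operatorname{im}d}\oplus\overline{\operatorname{im}d^*}$. By the polar decomposition of $d$, the restrictions of $\Delta$ to these two summands are unitarily equivalent to restrictions of $\Delta$ in degrees $n-1$ and $n+1$. They are therefore bounded below by $1/(4b^2)$.

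For sharpness, take the unit ball with $g_{j\bar l}=\rho_{j\bar l}$ and $\rho=-\log(1-|z|^2)$. This is $\mathbb{CH}^n$ with holomorphic sectional curvature $-4$. The form $\eta=\frac i4(\db\rho-\partial\rho)$ satisfies $d\eta=\omega$ and has Riemannian length $|z|/2$, so we may take $b=1/2$. The spectrum of $\Delta$ on $k$-forms of this space is $[(n-k)^2,\infty)$ for $k\ne n$, and $\{0\}\cup[1,\infty)$ for $k=n$; see \cite{CP04}. These are exactly the sets in the theorem.
\end{proof}

\end{document}
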